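\documentclass[prb,aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Id}{\mathbb I}
\newcommand{\kk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}

\title{Five-Level Spin Structure Factor of the Centered Pyrochlore Ising Model
with Rigorous Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed form for the spin structure factor of the Ising model on the
centered pyrochlore lattice that keeps all five tetrahedron levels. For coupling
ratios $1\le\gamma\le3$ and every temperature, its error is proved to be of
eighth order in the pair correlation of a single tetrahedron, uniformly in
momentum. For $1\le\gamma\le5/2$ the vertex-spin part is certified to $2\%$.
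The formula is exact on a finite-temperature line and contains the first term
that Gaussian projector theories miss.
\end{abstract}

\maketitle

\section{Introduction}

The diffuse scattering of a classical spin liquid is usually computed by
softening the spins into Gaussian variables. On the pyrochlore lattice this leads
to Henley's projector formula~\cite{Henley}, which describes the pinch points of
spin ice very well but comes without an estimate of its error.

The centered pyrochlore lattice has an extra spin inside each tetrahedron. As the
ratio $\gamma$ of center--vertex to vertex--vertex exchange grows, the Ising
ground state changes from spin ice ($\gamma<1$) to a monopole fluid
($1<\gamma<3$) and then to a ferrimagnet~\cite{Nutakki}. Xu, Krei{\ss}el, Davier,
Jaubert and Pollet~\cite{Xu} solved the monopole fluid at $T=0$. They also
extended the projector method to two and three tetrahedron levels and found close
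agreement with Monte Carlo data. Their construction excludes the $4{:}0$
tetrahedra, which are the lowest excitations for $2<\gamma<3$, so it gives no
finite-temperature result there.

Two questions follow: can all five levels be kept, and can the accuracy be proved?
We answer both for the whole interval $1\le\gamma\le3$. We derive an exact linear
equation for the correlations, whose remainder is a sum over graphs containing
loops, and we show that this sum converges down to $T=0$.

The graphs are those of Nagle's weak-graph series~\cite{Nagle}. When loops are
dropped, our vertex correlator has the single-cluster form of Havlin and
Sompolinsky~\cite{Havlin} and of Yoshida, Nemoto and Wada~\cite{Yoshida}. For the
ordinary pyrochlore antiferromagnet, Singh and Oitmaa~\cite{Singh} computed loop
corrections to the thermodynamics, including the hexagon correction to the uniform
susceptibility. General loop corrections are developed in
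Refs.~\cite{Montanari,Chertkov}. The convergence theorems of
Refs.~\cite{Midha1,Midha2} assume that graph weights decay sufficiently fast with
the number of edges. That assumption fails in the cold monopole fluid, where the
weight per edge of a large compact graph approaches one, and we replace it by a
different counting argument.

\section{Model}

\subsection{Lattice and tetrahedron weights}

The Hamiltonian is
\begin{equation}
H=\frac J2\sum_t(\gamma c_t+m_t)^2,\qquad m_t=\sum_{i\in t}v_i,
\end{equation}
with $J>0$, $\gamma\ge0$, center spins $c_t=\pm1$ and vertex spins $v_i=\pm1$.
The tetrahedra $t$ are the sites of a diamond lattice, and the $v_i$ sit on its
edges. The vertices of an up ($+$) or down ($-$) tetrahedron lie at
$\pm\bm\delta_\mu$ from its center, where
$8\bm\delta_\mu=(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$.
We take a finite set $\Lambda$ of complete tetrahedra with free boundaries and let
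it fill the lattice. By $T=0$ we mean the limit $T\to0$.

Summing over $c_t$ gives a weight proportional to $w_{|m_t|}$, where
$w_m=e^{-\beta Jm^2/2}\cosh(\beta J\gamma m)$. This step keeps all five levels.
On an isolated tetrahedron, $|m_t|=0,2,4$ have probabilities
\begin{equation}
(n_0,n_2,n_4)=\frac{(3,\,4w_2,\,w_4)}{3+4w_2+w_4}.
\end{equation}
Let $e_1,\dots,e_4$ be the elementary symmetric polynomials in the four vertex
spins of $t$. Normalized to unit mean, the weight is
\begin{equation}
f_t=1+xe_2+ye_4,\qquad x=n_4-\tfrac13n_0,\qquad y=1-2n_2 .
\label{eq:f}
\end{equation}
Thus $x$ is the pair correlation of an isolated tetrahedron. Given the vertex
spins, the center spins are independent, with means
$\sigma_t=-\tanh(\beta J\gamma m_t)$. These satisfy
\begin{equation}
\sigma_tf_t=\alpha_1e_1+\alpha_3e_3,\qquad
\alpha_{1,3}=\mp\tfrac12n_2\tanh(2\beta J\gamma)-n_4\tanh(4\beta J\gamma).
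\label{eq:alpha}
\end{equation}

\subsection{Correlation matrix and main results}

Every structure factor is a contraction of the $6\times6$ matrix
$C_{ss'}(\kk)=\sum_{\mathbf r'}\av{s(\mathbf r)s'(\mathbf r')}
e^{i\kk\cdot(\mathbf r'-\mathbf r)}$, with sublattices ordered as
$(c_+,c_-,v_0,\dots,v_3)$. We write $S(\kk)$ for its $4\times4$ vertex block and
$E(\kk)$ for the $4\times2$ matrix $E_{\mu\pm}=e^{\mp i\kk\cdot\bm\delta_\mu}$.
Define
\begin{gather}
h=2x^5+4x^7,\qquad d=1-x-h(y-x^2),\qquad u=x+h(y-7x^2),\nonumber\\
\lambda=\frac{\alpha_1+3h(\alpha_3-3x\alpha_1)}{d+4u},\qquad
\zeta=\alpha_3-3x\alpha_1-\lambda(y-9x^2),\\
\nu=1-\lambda^2\left[4+12x+12h(1+4x+y-6x^2)\right].\nonumber
\end{gather}
The Gaussian part of the vertex correlator is
\begin{equation}
S_G(\kk)=\frac{d\,(1-6xh)}{2-d}
\left\{\Id_4+uE\left[(2-d)(d+4u)\Id_2-uE^\dagger E\right]^{-1}E^\dagger\right\},
\label{eq:SG}
\end{equation}
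and the full formula is
\begin{equation}
C_*(\kk)=L\left[\begin{pmatrix}\nu\Id_2&0\\0&S_G\end{pmatrix}
+x^7\,\Gamma\right]L^\dagger,\qquad
L=\begin{pmatrix}\Id_2&\lambda E^\dagger\\0&\Id_4\end{pmatrix}.
\label{eq:main}
\end{equation}
Its non-Gaussian term is
\begin{equation}
\Gamma=UU^\dagger-
\begin{pmatrix}4\zeta^2\Id_2&\zeta yE^\dagger\\ \zeta yE&2y^2\Id_4\end{pmatrix},
\qquad
U=\begin{pmatrix}\zeta\operatorname{diag}
\big(\sum_\mu e^{-2i\kk\cdot\bm\delta_\mu},
\sum_\mu e^{2i\kk\cdot\bm\delta_\mu}\big)\\ yE(3\kk)\end{pmatrix}.
\label{eq:Gamma}
\end{equation}
No self-consistency equation has to be solved. We prove the following.
\begin{enumerate}
\item There is an absolute constant $K$ such that, whenever $|x|\le1/5$,
\begin{equation}
\sup_{\kk}\|C(\kk)-C_*(\kk)\|\le Kx^8 .
\label{eq:thm}
\end{equation}
The condition holds for $1\le\gamma\le3$ at all $T\ge0$, and for
$0\le\gamma<1$ at $T\ge5J/2$.
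\item For $1\le\gamma\le5/2$, all $T\ge0$ and all $\kk$,
\begin{equation}
(1-\epsilon)S_G(\kk)\le S(\kk)\le(1+\epsilon)S_G(\kk)
\label{eq:rel}
\end{equation}
as Hermitian matrices, with $\epsilon=0.02$. For $2\le\gamma\le5/2$ one may take
$\epsilon=0.003$.
\item On the line $\cosh(4\beta J\gamma)=e^{8\beta J}$, Eq.~\eqref{eq:main} is
exact.
\item The vertex correlator has the Gaussian form through order $x^6$. For
$y\ne0$ it departs from that form at order $x^7$.
\end{enumerate}
The exactly solvable line is the simplest case, so we treat it first.

\section{Spin Correlation Function on the Disorder Line}
\label{sec:line}

The equation $\cosh(4\beta J\gamma)=e^{8\beta J}$ says that $w_4=1$, or $x=0$.
The function $\beta^{-1}\ln\cosh(4\beta J\gamma)$ increases from $0$ to
$4J\gamma$. There is therefore exactly one solution $T_D>0$ for each $\gamma>2$.
For example, $T_D\approx2.9J$ at $\gamma=5/2$.

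At $x=0$ the weight depends only on the parities $e_4$, so the loop-flip argument
used in Ref.~\cite{Xu} for the ground state applies. For $i\ne j$, flip a hexagon
that contains $i$ but not $j$. All parities are preserved, so $v_iv_j$ has zero
mean conditioned on the parities.

The center spins follow because $\sigma_t=g_tm_t$, where $g_t$ depends only on the
parity of $t$. It equals $-\frac12\tanh(2\beta J\gamma)$ for $e_4=-1$ and
$-\frac14\tanh(4\beta J\gamma)$ for $e_4=1$. With free boundaries the parities are
independent, and $n_0=3n_4$ gives $\av{g_t}=\alpha_1$. Hence
\begin{equation}
\av{v_iv_j}=\delta_{ij},\qquad
\av{c_tv_i}=\begin{cases}\alpha_1,&i\in t,\\0,&i\notin t,\end{cases}\qquad
\av{c_tc_{t'}}=\begin{cases}1,&t=t',\\ \alpha_1^2,&t,t'\text{ adjacent},\\
0,&\text{otherwise}.\end{cases}
\end{equation}
This is Eq.~\eqref{eq:main} at $x=0$, which proves result 3. Following
Stephenson~\cite{Stephenson}, we call $T_D(\gamma)$ a disorder line.

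\section{Loop construction for the five-level ensemble}
\label{sec:loop}

From now on $X=|x|\le1/5$ and $Y=|y|$. Appendix~\ref{app:tet} shows that
$Y\le1-2X$, and establishes the parameter ranges quoted above. All constants
implied by $O(\cdot)$ are absolute. We may therefore work at $T>0$, where $f_t>0$.

\subsection{Polymers}

A \emph{leg} $a=(t,i)$ is the half of edge $i$ attached to site $t$. We write
$v_a=v_i$, and $\bar a$ for the other half. Expanding $\prod_tf_t$ selects zero,
two or four legs at each site. Averaging over $v_i$ forces the two legs of edge
$i$ to be selected together, forming a bond, or not at all. If $v_i$ is inserted in
the average, exactly one of them is selected, and we call it \emph{loose}.

A \emph{polymer} is a finite connected set of legs, with degree two or four at each
site it visits. It is \emph{closed} if all its legs are bonded and \emph{open} if
exactly two are loose. We allow the two loose legs to lie on the same edge. A
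polymer with $\ell$ sites of degree two and $q$ of degree four has weight
$x^\ell y^q$.

The partition function $Z_\Lambda$ is a sum over site-disjoint closed polymers.
Each correlator used below is a sum over the one polymer $P$ attached to the
insertions, with the extra factor $R(P)=Z_{\Lambda\setminus P}/Z_\Lambda$.

Appendix~\ref{app:geo} proves two facts about small graphs.
\begin{enumerate}
\item[(a)] A closed polymer is a hexagon, an octagon, or has $\ell\ge10$. Each
pair of legs at a site lies on two hexagons and four octagons.
\item[(b)] A connected subgraph with two sites of degree three, and all others of
degree two or four, has $\ell\ge8$ unless it is a \emph{cage}. A cage consists of
two second neighbors joined by paths of lengths $2,4,4$, and has $\ell=7$.
\end{enumerate}
We call the two unused legs at the degree-three sites of a cage \emph{partners}.
Each leg has three partners. Their spins are displaced from its own by three times
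a nearest-neighbor vector.

To control large graphs, put $\kappa=(1-X/12)^{-1}$. We need the sum of
$(\kappa X)^\ell(\kappa Y)^q$ over four families:
\begin{itemize}
\item $\cB_n$: open polymers with a given loose leg and $\ell\ge n$;
\item $\cT$: open polymers with $\ell\ge8$ whose given loose leg sits at a site of
degree four, this site being left out of $q$;
\item $\cC$: closed polymers with $\ell\ge10$ that contain a given leg;
\item $F$: all closed polymers through a given site.
\end{itemize}
Appendix~\ref{app:count} proves, for each fixed $n$,
\begin{equation}
\cB_n=O(X^n),\quad \cT=O(X^8),\quad \cC=O(X^{10}),\quad F=O(X^6),\quad
F\le X/12 .
\label{eq:major}
\end{equation}
These bounds also hold with $Y$ raised to $1-2X\ge3/5$. Deleting one factor $y$
from each weight therefore costs only a constant.

The inequality $F\le X/12\le\ln\kappa$ is the Koteck\'y--Preiss
condition~\cite{KP,FV}. Under it, $\ln Z_\Lambda$ is an absolutely convergent sum
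over clusters of polymers, and the clusters through any one site have total
absolute weight at most $F$, for every $\Lambda$. So $R(P)$ has a
translation-invariant thermodynamic limit, and
\begin{equation}
|\ln R(P)|\le F|P|,\qquad R(P)\le\kappa^{|P|},
\label{eq:R}
\end{equation}
where $|P|$ is the number of sites of $P$.

\subsection{An exact equation for the vertex correlations}

For a leg $a$ of $t$, write $f_t=f_a^0+v_af_a^1$, with $f_a^0$ and $f_a^1$
independent of $v_a$. Define
\begin{equation}
\chi_a=\frac{v_af_a^0}{f_t},\qquad
\phi_a=\frac{f_a^1}{f_t}=v_a-\chi_a,\qquad
\tau_a=\frac1{f_t}\prod_{b\ne a}v_b,\qquad
\tilde\tau_a=\tau_a-h\sum_{b\ne a}\chi_b .
\end{equation}
Here $b$ runs over the legs of $t$. Equation~\eqref{eq:f} gives
\begin{equation}
\chi_a=\frac{v_a}{f_t}+x\sum_{b\ne a}\tau_b,\qquad
\phi_a=x\sum_{b\ne a}\frac{v_b}{f_t}+y\tau_a .
\label{eq:local}
\end{equation}
Let $\Omega$ be the $4\times4$ matrix of ones, and set $M_0=(1-x)\Id+x\Omega$ and
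$W=(y-x^2)\Id-2x^2\Omega$. Eliminating $v_b/f_t$ yields an identity between
four-component vectors on $t$,
\begin{equation}
v=M_0\chi+W\tau=M\chi+W\tilde\tau,\qquad
M=M_0+hW(\Omega-\Id)=d\,\Id+u\,\Omega .
\label{eq:vM}
\end{equation}

A second identity links the two legs $a=(t,i)$ and $\bar a=(t',i)$ of an edge:
\begin{equation}
(\chi_a-\phi_{\bar a})f_tf_{t'}=v_i\,(f_a^0f_{\bar a}^0-f_a^1f_{\bar a}^1).
\end{equation}
Multiply by $v_j$ and average over $v_i$. The result vanishes unless $j=i$. For
$j=i$, compare it with the average of $f_tf_{t'}$, which is
$f_a^0f_{\bar a}^0+f_a^1f_{\bar a}^1$. This gives
\begin{equation}
\av{(\chi_a+\chi_{\bar a}-v_i)v_j}=\av{(\chi_a-\phi_{\bar a})v_j}
=(1-2\rho)\delta_{ij},\qquad \rho=\av{\phi_a\phi_{\bar a}} .
\label{eq:ward}
\end{equation}
The number $\rho$ is the sum over closed polymers through edge $i$. By (a), these
include six hexagons and twelve octagons, of total weight $3xh$. With
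Eq.~\eqref{eq:R},
\begin{equation}
|\rho-3xh|\le\cC+3xh\,(e^{8F}-1)=O(X^{10}).
\label{eq:rho}
\end{equation}

Now insert $\chi=M^{-1}v-M^{-1}W\tilde\tau$ in Eq.~\eqref{eq:ward}. In momentum
space, the matrix acting on $v$ is
\begin{equation}
\frac{2-d}{d}\,\Id_4-\frac{u}{d(d+4u)}EE^\dagger=(1-6xh)\,S_G^{-1}.
\label{eq:Ginv}
\end{equation}
It is positive definite for $X\le1/5$, because $0\le EE^\dagger\le8$ and
$(2-d)(d+4u)>\max(0,8u)$. We obtain the exact equation
\begin{equation}
(1-6xh)\,(S_G^{-1}S-\Id)_{ij}=-2(\rho-3xh)\delta_{ij}
+\sum_{a\text{ on }i}\av{(M^{-1}W\tilde\tau)_a\,v_j}.
\label{eq:dyson}
\end{equation}

\subsection{The remainder}

The graphs contributing to $\av{\tau_av_j}$ contain the three legs of $t$ other
than $a$, and one loose leg on $j$. Adding $a$ as a second loose leg shows that
those with $\ell\ge8$ contribute at most $\kappa\cT$ in total, summed over $j$.

To list the others, delete the loose leg on $j$ and prune the dangling path that
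leads to it. If this path starts at $t$, a closed polymer remains. Otherwise a
graph of the kind described in (b) remains. The graphs with $\ell\le7$ are
therefore of three types:
\begin{itemize}
\item a hexagon through two legs of $t$, with a path of at most two sites leaving
the third leg $b$;
\item an octagon through two legs of $t$, with the third leg $b$ loose;
\item a cage, of weight $yx^7$, with $j$ on a partner of $a$.
\end{itemize}
In the first type the path cannot meet the hexagon, because the lattice has no
cycle shorter than six.

By Eq.~\eqref{eq:ward}, $\av{\chi_bv_j}$ is the sum over open polymers from
$\bar b$ to $j$, plus $1-2\rho$ if $b$ lies on $j$. The same pruning shows that open
polymers with $\ell\le4$ are simple paths. The subtraction of
$h\sum_{b\neq a}\chi_b$ thus cancels the first two types term by term, up to the
factors $R$ and $1-2\rho$.

Let $N_{aj}=1$ if $j$ carries a partner of $a$, and $N_{aj}=0$ otherwise. Then
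\begin{equation}
\sum_j\left|\av{\tilde\tau_av_j}-yx^7N_{aj}\right|
\le\kappa\cT+6X^5\cB_3+12X^7\cB_1+140FX^5=O(X^8).
\label{eq:rem}
\end{equation}
The terms with $\cB_3$ and $\cB_1$ are the uncancelled part of the subtraction. The
last term covers the factors $R$ and $1-2\rho$. Indeed, the listed graphs have at
most nine sites, so these factors cost at most
$[6X^5(1+3X+9X^2)+15X^7](e^{9F}-1)+6|h|F$, and $F\le1/60$.

Since $M^{-1}W=y\Id+O(X)$ and $S_G=\Id+O(X)$,
Eqs.~\eqref{eq:rho}, \eqref{eq:dyson} and \eqref{eq:rem} give
\begin{equation}
S(\kk)=S_G(\kk)+y^2x^7\left[E(3\kk)E(3\kk)^\dagger-2\Id_4\right]+O(X^8),
\label{eq:Svv}
\end{equation}
uniformly in $\kk$. This is the vertex block of Eq.~\eqref{eq:thm}.

It also proves result 4. In the projector and single-cluster theories, $S^{-1}$ is a
combination of $\Id_4$ and $EE^\dagger$, as in Eq.~\eqref{eq:Ginv}, so it couples only
nearest neighbors. The true inverse has the entry $-y^2x^7+O(X^8)$ between
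partners, which no choice of the two Gaussian parameters can produce.

\subsection{Center spins}

With $4{:}0$ tetrahedra present, $\sigma_t$ is no longer proportional to $m_t$. Its
nonlinear part can, however, be expressed through the operator just estimated. Put
$\Theta_t=\sum_a\tilde\tau_a$. Equations~\eqref{eq:alpha}, \eqref{eq:local} and
\eqref{eq:vM} give
\begin{align}
\sigma_t&=[\alpha_1+3h(\alpha_3-3x\alpha_1)]\sum_a\chi_a
+(\alpha_3-3x\alpha_1)\Theta_t,\nonumber\\
m_t&=(d+4u)\sum_a\chi_a+(y-9x^2)\Theta_t .
\end{align}
Hence $\sigma_t=\lambda m_t+\zeta\Theta_t$. For the residual $r_t=c_t-\lambda m_t$,
conditional independence of the center spins implies
\begin{equation}
\av{r_tv_j}=\zeta\av{\Theta_tv_j},\qquad
\av{r_tr_{t'}}=\zeta^2\av{\Theta_t\Theta_{t'}}\quad(t\ne t').
\end{equation}
The first correlator is given by Eq.~\eqref{eq:rem}.

For the second, Eq.~\eqref{eq:vM} shows that
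$\Theta_t=[1+O(h)]\sum_a\tau_a+O(h)\,m_t$, with constant coefficients. We have
$\sum_{t'}|\av{\tau_am_{t'}}|=O(X^5)$ and $\sum_{t'}|\av{m_tm_{t'}}|=O(1)$, so the
terms containing $m_t$ or $m_{t'}$ sum to $O(X^{10})$. The graphs for
$\av{\tau_a\tau_{a'}}$ are those of (b). Thus $\av{\Theta_t\Theta_{t'}}$ equals $x^7$
for second neighbors and zero otherwise, with errors that sum to $O(X^8)$.

The on-site term is
$\av{r_t^2}=1-\lambda^2\av{m_t^2}-2\lambda\av{r_tm_t}$, and
$\av{r_tm_t}=O(X^8)$ by Eq.~\eqref{eq:rem}. To find $\av{m_t^2}=4+2\av{e_2}$, use
\begin{equation}
(e_2-6x)f_t=(1+4x+y-6x^2)\,e_2+6x(1-y)\,e_4 .
\end{equation}
By (a) and Eq.~\eqref{eq:major}, $\av{e_2/f_t}=6h+O(X^9)$ and
$\av{e_4/f_t}=O(X^{10})$. The nearest-neighbor correlation is therefore
\begin{equation}
\tfrac16\av{e_2}=x+h(1+4x+y-6x^2)+O(X^9),
\label{eq:nn}
\end{equation}
and $\av{r_t^2}=\nu+O(X^8)$.

In all three blocks, the cage term is $x^7$ times a sum over pairs of partner legs.
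Each leg couples with amplitude $y$ to its vertex spin and with amplitude $\zeta$ to
its residual. The Fourier transform of this sum is $\Gamma$
(Appendix~\ref{app:geo}). The bracket in Eq.~\eqref{eq:main} is thus the correlation
matrix of $(r,v)$ up to $O(X^8)$. The bounded matrix $L$ restores $c=r+\lambda m$,
which completes the proof of result 1.

\section{Explicit error bounds}
\label{sec:explicit}

Let $D$ be the absolute row sum of $M^{-1}W$. Appendix~\ref{app:count} gives
$\cB_1\le4.5$ and $\cB_3\le2.5$. Equation~\eqref{eq:rem} then implies
$\sum_j|\av{\tilde\tau_av_j}|\le\kappa\cT+20X^5$, with the cage included.
Equation~\eqref{eq:rho} gives $|\rho-3xh|\le\cC+X^6$. By Eq.~\eqref{eq:dyson}, the
absolute row sums of $S_G^{-1}S-\Id$ are at most
\begin{equation}
\epsilon=\frac{2\left[D(\kappa\cT+20X^5)+\cC+X^6\right]}{1-6xh}.
\label{eq:eps}
\end{equation}
The eigenvalues of $S_G(\kk)^{-1}S(\kk)$ therefore lie within $\epsilon$ of one.
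This matrix is similar to $S_G^{-1/2}SS_G^{-1/2}$, so Eq.~\eqref{eq:rel} holds with
this $\epsilon$.

To bound $D$, note that the row sum of $M_0^{-1}W$ is
\begin{equation}
D_0=\frac{|y-x^2-g|+3|g|}{1-x},\qquad g=\frac{x(y+2x-3x^2)}{1+3x}.
\end{equation}
The row sums of $W$ and $M_0-\Id$ are at most $1$ and $3X$. Hence
$D_0\le(1-3X)^{-1}$, and $D\le D_0/(1-3|h|D_0)\le1.01D_0$.

For $\gamma\ge1$ and $x\le0$ we have $-1+6X\le y\le1/5$ (Appendix~\ref{app:tet}), and
$D_0$ is convex in $y$. At the lower end it equals $1-3X$. At the upper end
$-X/5\le g\le4X/5$, which gives $D_0\le2/5$. So $D_0\le1-3X$ on this range.

For $1\le\gamma\le5/2$ we have $-1/5\le x\le0.075$ at every temperature. The following
three ranges cover this interval. The entries for $\cT$ and $\cC$ are derived in
Appendix~\ref{app:count}.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Range & $Y\le$ & $D\le$ & $\cT\le$ & $\cC\le$ & $\epsilon\le$\\
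\midrule
$|x|\le0.075$ & $1$ & $1.31$ & $9\times10^{-4}$ & $7\times10^{-5}$ & $0.003$\\
$-2/15\le x\le-0.075$ & $0.55$ & $0.79$ & $6.1\times10^{-3}$
 & $1.2\times10^{-4}$ & $0.012$\\
$-1/5\le x\le-2/15$ & $0.2$ & $1.01(1-3X)$ & $0.016\,(5X)^8$
 & $3.6\times10^{-4}$ & $0.020$\\
\bottomrule
\end{tabular}
\end{center}
In the last row the bound is largest at $X=1/5$, since $(1-3X)X^5$ is increasing on
that range. Only the first row occurs for $2\le\gamma\le5/2$. This proves result 2.

\section{The spin structure factor}

For the monopole fluid, $1<\gamma<3$, the weights give
$|x|\le\frac12e^{-\Delta/T}$ with $\Delta=2J\min(\gamma-1,3-\gamma)$. The error of
Eq.~\eqref{eq:main} is therefore $O(e^{-8\Delta/T})$ at low temperature. At high
temperature $x\simeq-\beta J$, and the error falls off as $T^{-8}$.

The sign of $x$ determines the shape of the vertex scattering. For $x<0$ the two flat
bands of $EE^\dagger$ carry the largest weight in $S_G$, which produces the broadened
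pinch points found in Ref.~\cite{Xu}. For $2<\gamma\le3$ this modulation disappears
exactly at $T_D$ and returns with the opposite sign below it. The largest eigenvalue of
$S_G$ then lies at $\kk=0$. The construction of Ref.~\cite{Xu} cannot reach this regime.
Its nearest-neighbor correlation is $(n-1)/3$, with $n$ the monopole fraction, and is
never positive.

Equation~\eqref{eq:nn} also measures the accuracy of that construction where it
applies. Its three-level value of $(n-1)/3$ lies below $x$ by at least $n_4$. When
$n_4=0$ the two agree, but the loop term $-4x^6+O(X^7)$ is still missing. In that
case our parameters reduce to $\zeta=0$ and $\lambda=-\frac12\tanh(2\beta J\gamma)$,
which reproduces the conditional identities of Ref.~\cite{Xu}.

At the spin-ice point $x=-1/3$, $y=1$, the combination $d+4u=1+3x+3h(y-9x^2)$
vanishes. Equation~\eqref{eq:SG} then becomes Henley's projector, with prefactor
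$1.9997$ in place of $2$. So $S_G$ obeys the ice rule and has sharp pinch points there,
although this point lies outside the range of our bounds.

\section{Conclusion and Further Discussion}

We obtained the vertex--vertex, center--vertex and center--center correlations of the
centered pyrochlore Ising model in closed form, without truncating the tetrahedron
spectrum. The result includes the finite-temperature range $2\le\gamma\le3$ and has a
proved error of order $x^8$. It also identifies an exactly solvable line and the first
non-Gaussian correction.

Two limitations remain. The proof does not cover cold spin ice, where $x<-1/5$. The
explicit percentages refer to the vertex block, and they weaken near $\gamma=3$ at low
temperature: at $\gamma=3$, $T=0$, Eq.~\eqref{eq:eps} gives only $\epsilon\le0.71$.
Enumerating the graphs with $\ell$ slightly above seven should reduce this number.

The derivation of Eq.~\eqref{eq:Svv} used only the form of $f_t$, together with
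$|x|\le1/5$ and $|y|\le1-2|x|$. It therefore applies equally to pyrochlore models with
four-spin interactions, such as the monopole liquid of Ref.~\cite{Slobinsky}.

\appendix

\section{Lattice geometry}
\label{app:geo}

Identify the diamond sites with the points of $\mathbb Z^4$ whose coordinates sum to
$0$ or $1$. An edge of type $\mu$ changes coordinate $\mu$ by one, and graph distance is
the $\ell^1$ distance. The lattice is bipartite and its shortest cycles are hexagons.
It has two hexagons and three octagons per site~\cite{Sykes}. Since a site has six pairs
of legs, this gives the counts in (a).

A \emph{chain} is an infinite zigzag path that uses only two edge types. It is the
unique shortest path between any two of its sites. Each leg lies on three chains, and
each pair of legs at a site lies on exactly one.

A finite graph has at least two ends along every chain it meets. A site of degree two
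supplies four ends. A site of degree three, or a loose leg, supplies at most three. A
polymer therefore meets $s\le2\ell+3$ chains, and a closed one meets $s\le2\ell$. The
graphs in (b) also obey $s\le2\ell+3$.

\subsubsection{Number of degree-four sites}

Let $N_\mu$ count the edges of type $\mu$ touched by a polymer, and $s_{\mu\mu'}$ the
chains of types $\mu,\mu'$ that it meets. The edges of type $\mu$ form a copy of
$\mathbb Z^3$ whose coordinate lines are chains. The Loomis--Whitney
inequality~\cite{LW} gives $N_\mu^2\le\prod_{\mu'\ne\mu}s_{\mu\mu'}$.

With $Q=s-s_{01}-s_{23}$, it follows that $N_0+N_1\le\sqrt{s_{01}}\,Q/2$ and
$N_2+N_3\le\sqrt{s_{23}}\,Q/2$. Hence
$\sum_\mu N_\mu\le Q\sqrt{(s-Q)/2}\le4(s/6)^{3/2}$. A polymer touches at least
$\ell+2q$ edges, so
\begin{equation}
q\le V(\ell)=2\left(\frac{2\ell+3}{6}\right)^{3/2}-\frac\ell2 .
\label{eq:V}
\end{equation}

\subsubsection{Small graphs}

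We claim that a subgraph with minimum degree at least two and a site $t$ of degree four
meets at least $18$ chains. Through each leg $\mu$ of $t$, choose a path
$t,t_\mu,t_\mu',t_\mu''$ in the subgraph.
\begin{itemize}
\item Six chains pass through $t$.
\item Each edge $t_\mu t_\mu'$ lies on two chains that avoid $t$. These eight chains are
distinct, because a chain through two neighbors of $t$ contains $t$.
\item Each edge $t_\mu't_\mu''$ lies on two chains that avoid $t_\mu$. By uniqueness of
shortest paths, these avoid $t$ and all its neighbors, so they are new. For the same
reason, two sites $t_\mu'$ on such a chain must be at distance two, not four. Three sites
of a chain cannot be pairwise at distance two. Each chain is thus counted at most twice,
which leaves at least four.
\end{itemize}
This proves the claim.

A closed polymer with $q\ge1$ consequently has $\ell\ge9$. Its number of bonds,
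$\ell+2q$, is the sum of the degrees on one sublattice, so $\ell$ is even. This proves
(a).

For (b), a site of degree four forces $2\ell+3\ge18$, hence $\ell\ge8$. Without such a
site there are two possibilities. The graph may consist of two cycles joined by a path,
and then $\ell\ge10$. Or it consists of three paths with common endpoints. Their lengths
have equal parity, pairwise sums at least six, and total $\ell+3$. For $\ell\le7$ only
$(3,3,3)$ and $(2,4,4)$ qualify. The first does not occur, because two sites at distance
three are joined by at most two shortest paths. The second occurs once for each pair of
second neighbors, as the union of the two hexagons through them.

For an up site $t$ and its second neighbor $t+2\bm\delta_{\mu'}-2\bm\delta_\mu$, the
unused legs of the cage have types $\mu$ and $\mu'$. Partners thus come in groups of
four. Measured from the center of a group, their sites lie at $2\bm\delta_\mu$ and their
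spins at $3\bm\delta_\mu$. The signs are reversed for down sites. Summing over all
ordered pairs in a group gives $UU^\dagger$. Removing the pairs of a leg with itself
gives Eq.~\eqref{eq:Gamma}.

\section{Parameter range of a single tetrahedron}
\label{app:tet}

The condition $|x|\le1/5$ is equivalent to $2w_2+3w_4\ge1$ together with
$w_4\le w_2+2$. The first inequality holds for $\gamma\ge1$, where $w_2\ge1/2$. It also
holds for $T\ge5J/2$, since $2e^{-0.8}+3e^{-3.2}>1$. The second holds for $\gamma\le3$,
where $w_4\le w_2$.

Positivity of $f_t$ gives $1-2x+y\ge0$ and $1+6x+y\ge0$. Thus $y\ge-1+2X$ always, and
$y\ge-1+6X$ for $x\le0$.

The bound $y\le1-2X$ is equivalent to $|w_4-1|\le4w_2$. With $z=e^{-4\beta J}$ we have
$w_4=2zw_2^2-z^2\le2w_2^2$. If $w_2<1/4$, then $w_4<1/8$, which contradicts
$|x|\le1/5$. This settles the case $w_4\le1$. If $w_4>1$, then $w_2>1/\sqrt2$ and
$w_4-1\le w_2+1\le4w_2$.

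For $\gamma\ge1$ and $x\le0$ we also need $y\le1/5$, that is, $w_4\le6w_2-3$. If
$w_2\ge2/3$, this follows from $w_4\le1$. Otherwise $w_4\le z\le2w_2-1\le6w_2-3$.

For $\gamma\le2$ we have $w_4\le1$, so $x\le0$. For $2\le\gamma\le5/2$, put
$\xi=e^{(4\gamma-8)\beta J}\ge1$. Then $2w_4\le\xi+1$ and $2w_2\ge\xi^{3/2}$, so
\begin{equation}
x\le\frac{\xi-1}{4\xi^{3/2}+\xi+7}<0.075 .
\end{equation}
On the same range $w_4\ge1/2$ and
$w_2\ge\frac12(e^{2\beta J}+e^{-6\beta J})>7/8$, which give $x>-1/14$.

\section{Counting polymers}
\label{app:count}

\subsubsection{A probabilistic inequality}

Call $\ell+2q$ the \emph{size} of a polymer. We claim that for $0<p\le1/3$,
\begin{equation}
\sum_Pp^{\ell}(1-p)^{q}\le1,
\label{eq:count}
\end{equation}
where $P$ runs over any one of the following families:
\begin{enumerate}
\item[(i)] closed polymers containing a given leg $a$;
\item[(ii)] open polymers of a given size with a given loose leg $a$;
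\item[(iii)] as in (ii), with $a$ at a site of degree four that is left out of $q$.
\end{enumerate}
The proof combines the percolation method of counting clusters~\cite{Kesten} with the
classical splitting argument for Eulerian graphs~\cite{Fleischner}.

At each site, independently, link the four legs in one of the three pairings, with
probability $p$ each. With the remaining probability $1-3p$, link all four in a junction.
In case (iii), fix a junction at the site of $a$. Say that the assignment \emph{selects}
$P$ if it pairs the two legs of $P$ at each site of degree two, and if its links together
with the bonds of $P$ connect all legs of $P$.

Reveal the sites of degree four one at a time, treating unrevealed ones as junctions.
Suppose that $P$ is still connected, and remove the links at the current site. Every
remaining component contains at least one of the four legs of this site. A component
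containing an odd number of them must contain a loose leg. The four legs therefore split
as $4$, $2+2$, $3+1$ or $2+1+1$. In each case at most one pairing fails to reconnect them.
Hence $P$ is selected with probability at least $p^\ell(1-p)^q$.

It remains to show that an assignment selects at most one member of the family. A selected
polymer is the set of legs reachable from $a$ after the edges of its loose legs are cut.
This settles (i).

In the open cases, let $P$ and $P'$ both be selected, with second loose legs $b$ and $b'$.
If the edge of $b'$ is not a bond of $P$, then $P\subseteq P'$, and equal size gives
$P=P'$. The same holds with the roles exchanged. Otherwise, cut the edges of $a$, $b$ and
$b'$, and consider the set of legs reachable from $a$. It lies in $P\cap P'$ and has an
even number of legs. On the cut edges it can contain only $a$, $b$ and $b'$. It therefore
contains exactly one of $b,b'$, say $b$. Then it does not touch the edge of $b'$, so it
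equals $P$. This is impossible, because that edge is a bond of $P$.
Equation~\eqref{eq:count} follows.

\subsubsection{Convergence}

Take $X>0$, since the case $X=0$ was solved in Sec.~\ref{sec:line}. Set
\begin{equation}
\theta=3\kappa X,\qquad \eta=\tfrac32\kappa Y\le\tfrac32,\qquad
\theta_0=\max\left(\theta,\tfrac{12}{23}\right)\le\tfrac{36}{59}.
\end{equation}
We apply Eq.~\eqref{eq:count} with $p=1/3$ and with $p=\kappa X/\theta_0$. For the second
choice, $Y\le1-2X$ implies $\kappa Y\le1-p$. The terms with given $(\ell,q)$ in $\cB_n$ or
$\cT$ then sum to at most $\min(\theta^\ell\eta^q,\theta_0^\ell)$. By Eq.~\eqref{eq:V},
this is bounded for $0\le n\le\ell$ by
\begin{equation}
\min\left\{\theta^\ell(3/2)^{V(\ell)},\,\theta_0^\ell\right\}
\le\theta^n\,(3/2)^{nV(\ell)/\ell}\,\theta_0^{\ell-n}.
\label{eq:interp}
\end{equation}
The same expression bounds the sum of all terms of $\cC$ with given $\ell$. Since
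$V(\ell)=O(\ell^{3/2})$, the right side is summable over $q\le V(\ell)$ and $\ell\ge n$.
This proves the first three estimates in Eq.~\eqref{eq:major}.

A polymer through a site uses at least two of its four legs, so
\begin{equation}
F\le12(\kappa X)^6+24(\kappa X)^8+2\cC=O(X^6).
\end{equation}
The first two terms total at most $0.005X$. If $\theta_0=\theta$, then
$2\cC\le2\theta^{10}\le0.072X$. If $\theta_0=12/23$, sum Eq.~\eqref{eq:interp} with $n=1$
over even $\ell\ge10$. The first term is below $0.0044\,\theta$ and successive ratios are
below $0.29$, so $2\cC\le0.04X$. In both cases $F\le X/12$.

\subsubsection{Numerical constants}

The bound $\cB_n\le\sum_{\ell\ge n}(\lfloor V(\ell)\rfloor+1)(36/59)^\ell$ gives
$\cB_1\le4.5$ and $\cB_3\le2.5$.

In the first row of the table, $\theta\le0.2265$ and $\theta_0=12/23$. The polymers in
$\cT$ have $q\le V(\ell)-1$, so each $\ell$ contributes at most
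$2\theta^\ell(3/2)^{V(\ell)}$. This is below $2.7\times10^{-4}$ at $\ell=8$, and successive
ratios are below $0.69$ up to $\ell=30$. The rest is at most
$\sum_{\ell>30}V(\ell)\theta_0^\ell<10^{-6}$. Thus $\cT\le9\times10^{-4}$. The corresponding
series for $\cC$ starts below $2.1\times10^{-5}$ at $\ell=10$, so $\cC\le7\times10^{-5}$.

When $\eta<1$, applying Eq.~\eqref{eq:count} with $p=1/3$, size by size for $\cT$, gives
\begin{equation}
\cT\le\frac{\theta^8+\theta^9}{1-\max(\eta,\theta^2)},\qquad \cC\le\theta^{10}.
\end{equation}
The second row follows from $\theta\le0.4045$ and $\eta\le0.8343$. The value quoted for
$\gamma=3$, $T=0$ follows from $\theta=36/59$, $\eta=54/59$ and $D_0=0.9$.

The third row also uses the fact that closed walks are rare. If only pairings are allowed,
the splitting argument gives at least $2^q$ connected resolutions of each polymer. In case
(i), a resolution is a closed non-backtracking walk. In case (iii), it is such a walk
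through two legs of the site of $a$, together with a non-backtracking path from the third.

Let $A$ be the adjacency matrix of the diamond lattice. Non-backtracking walks have the
generating function $(1-z^2)(1-zA+3z^2)^{-1}$. At $z=1/3$ its diagonal entry is
$\frac23G_0$, where $G_0$ is the expected number of visits of a simple random walk to its
starting site. Two diamond steps make one fcc step with probability $3/4$ and otherwise
return. So $G_0$ is $4/3$ times Watson's fcc value $1.34466\ldots$~\cite{Watson}.

Nontrivial closed walks, weighted by $3^{-\text{length}}$, therefore total less than
$0.196$. Each of the twelve ordered pairs of distinct legs receives at most $0.196/12$.
Paths of a given length from a given leg have total weight one. It follows that
\begin{equation}
\sum_P3^{-\ell}(2/9)^q\le
\begin{cases}0.049&\text{in case (i)},\\0.147&\text{in case (iii)}.\end{cases}
\end{equation}
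Each case involves three pairs of legs. The extra factor of three in (iii) arises because
the site of $a$ is not counted.

In the third row $3\eta<1$, so $\cC\le0.049\,\theta^{10}\le3.6\times10^{-4}$. At $X=Y=1/5$
we also have $\eta\le\theta^2$. Taking the better of the two bounds for each size gives
\begin{equation}
\cT\le(\theta^8+\theta^9)\sum_{k\ge0}\min\left(0.147,\theta^{2k}\right)<0.016,
\qquad\theta=\tfrac{36}{59}.
\end{equation}
Every term of $\cT$ contains at least eight factors of $X$, so $\cT\le0.016\,(5X)^8$
throughout that row.

\end{document}
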